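# A short proof that stable maps lie at bounded distance from harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riestenberg and Smillie proved that a stable coarse Lipschitz map from a complete manifold with Ricci curvature bounded below to a proper Hadamard space lies at bounded distance from a harmonic map. We give a short proof based on one convex function on the target, a soft minimum of finitely many squared distances. It needs no Bochner formula, Green's function bound, mean value inequality or separate boundary estimate. The Ricci bound is used only to count the points of a net, and the distance bound is explicit.

## 1. Introduction

Throughout, $X$ is a complete connected Riemannian manifold and $Y$ is a proper Hadamard space, that is, a CAT(0) space whose closed balls are compact. A *subharmonic* function is a continuous function $s$ with $\Delta s\ge0$ weakly. Harmonic maps are local energy minimizers in the sense of Korevaar and Schoen [KS].

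A measurable map $f:X\to Y$ is *$L$-coarse Lipschitz*, for $L>0$, if
$$d(f(x),f(z))\le L\,(d(x,z)+1)\qquad\text{for all }x,z\in X.$$
It is *stable at scale $r$* if for all $x\in X$ and $y\in Y$ there is a probability measure $\mu$ on $\overline B(x,r)$ such that
$$\int d(y,f)\,d\mu\ \ge\ d(y,f(x))+1\qquad\text{and}\qquad \int s\,d\mu\ \ge\ s(x)\tag{1}$$
for every $s$ subharmonic near $\overline B(x,r)$. The measure may depend on both $x$ and $y$.

**Theorem 1** (Riestenberg–Smillie [RS]). *Suppose that $\dim X=n$ and $\operatorname{Ric}\ge-K$, where $K\ge0$. If $f:X\to Y$ is $L$-coarse Lipschitz and stable at scale $r$, then there is a harmonic map $h:X\to Y$ with $\sup_X d(h,f)\le R(n,K,L,r)$.*

Two variants of the definition of stability also appear in [RS]. The appendix shows that our proof covers both.

### Previous work

Markovic [M] proved the Schoen conjecture, that every quasi-isometry of $\mathbb H^2$ is at bounded distance from a harmonic map. Benoist and Hulin extended this to quasi-isometric embeddings between rank one symmetric spaces [BH1] and between pinched Hadamard manifolds [BH2]. Sidler and Wenger [SW] allowed proper Gromov hyperbolic CAT(0) targets. Theorem 1 needs no hyperbolicity, and [RS] applies it to targets of higher rank.

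To my knowledge, the only previous proof of Theorem 1 is that of [RS]. It solves Dirichlet problems on an exhaustion of $X$ and bounds $D=\sup d(h,f)$ in two cases.

- If the supremum is reached far from the boundary, it first proves $|\nabla h|\le C\sqrt D$. This uses a Green's function lower bound derived from the Li–Yau estimates, Freidin's Bochner inequality for CAT(0) targets, and a mean value inequality. The Ptolemy inequality then bounds $D$.
- If it is reached near the boundary, the proof uses an exhaustion satisfying an exterior ball condition and a barrier estimate for hitting measures.

Martin and Yao [MY] recently made the first case explicit for $X=Y=\mathbb H^2$. They also use Green's formula, Bochner's formula and the Ptolemy inequality.

### What is new

We keep the usual exhaustion scheme and replace both cases by one elementary argument (Lemma 3 and Proposition 4). It uses only the following consequence of stability, obtained by adding the two inequalities in (1).

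> **(S$_r$)** For all $x\in X$, $y\in Y$ and $s$ subharmonic near $\overline B(x,r)$, there is $z\in\overline B(x,r)$ with
> $$d(y,f(z))+s(z)\ \ge\ d(y,f(x))+s(x)+1.$$

Fix the constants
$$k=\lceil 4L\rceil+1,\qquad \rho=kr+1,\qquad E=L(2\rho+1).$$
Each set $f(B(x,\rho))$ has diameter at most $E$. A *$2L$-net* of a set $A$ is a subset of $A$ such that every point of $A$ is at distance at most $2L$ from one of its points.

We prove the following theorem, which makes no curvature assumption on $X$.

**Theorem 2.** *Let $f:X\to Y$ be $L$-coarse Lipschitz and satisfy (S$_r$). Suppose that every set $f(B(x,\rho))$ has a $2L$-net with at most $N$ points. Then there is a harmonic map $h:X\to Y$ with*
$$\sup_X d(h,f)\ \le\ R:=\max\{3E,\ E^2\log N\}.$$

*Theorem 2 implies Theorem 1.* Let $\{x_i\}$ be a maximal $1$-separated subset of $B(x,\rho)$. Then $\{f(x_i)\}$ is a $2L$-net of $f(B(x,\rho))$. The balls $B(x_i,\frac12)$ are disjoint, and for each $j$ they all lie in $B(x_j,2\rho+1)$. Choose $j$ so that $B(x_j,\frac12)$ has least volume. The Bishop–Gromov inequality gives
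$$\#\{x_i\}\ \le\ \frac{\operatorname{vol}B(x_j,2\rho+1)}{\operatorname{vol}B(x_j,\frac12)}\ \le\ (4\rho+2)^n\,e^{(2\rho+1)\sqrt{(n-1)K}}.$$
Take $N$ to be the right-hand side. ∎

The constant in Theorem 1 is therefore explicit, and grows at most polynomially in $n,K,L,r$.

The net hypothesis also holds for every $X$ if $Y$ has a cocompact isometry group, for instance if $Y$ is a symmetric space. Indeed, every set of diameter at most $E$ can then be moved into one fixed compact set. For such targets, the Ricci hypothesis in Theorem 1 can be dropped.

## 2. Background

### CAT(0) geometry

The metric of $Y$ is convex. If $m$ is the point at fraction $t$ of the geodesic from $a$ to $b$, then for all $w\in Y$,
$$d(w,m)^2\le(1-t)\,d(w,a)^2+t\,d(w,b)^2-t(1-t)\,d(a,b)^2.\tag{2}$$
We also use Reshetnyak's four-point inequality [Re]:
$$\bigl|\,d(y,p)^2-d(y',p)^2-d(y,p')^2+d(y',p')^2\,\bigr|\ \le\ 2\,d(y,y')\,d(p,p').\tag{3}$$
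To derive it, let $m$ be at fraction $t\in(0,1)$ from $y$ to $p$. Apply (2) to both terms on the right of
$$d(y',p')^2\le \frac{d(y',m)^2}{t}+\frac{d(p',m)^2}{1-t}.$$
This bounds the expression inside the absolute value by $\frac{1-t}{t}d(y,y')^2+\frac{t}{1-t}d(p,p')^2$. Take the infimum over $t$, and exchange $p$ and $p'$ for the other sign.

### Harmonic maps

We use three standard facts, all of which are also used in [RS]. None requires a curvature bound on $X$.

**(H1) Dirichlet problem.** Let $\Omega\subset X$ be a bounded domain with smooth nonempty boundary, and let $g:\overline\Omega\to Y$ be Lipschitz. There is a continuous map $\overline\Omega\to Y$ that is harmonic in $\Omega$ and equals $g$ on $\partial\Omega$. See [KS, Theorem 2.2], and [Se] or [F] for continuity at the boundary.

**(H2) Convex functions.** If $h$ is harmonic and $\phi:Y\to\mathbb R$ is convex and locally Lipschitz, then $\phi\circ h$ is subharmonic. See [F], and also [LS]. In the smooth case this is the chain rule.

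**(H3) Compactness.** A locally uniformly bounded sequence of harmonic maps $h_j$ into $Y$, defined on domains exhausting $X$, has a subsequence converging locally uniformly to a harmonic map on $X$.

We recall how (H3) follows from the basic theory. Testing the inequality $\Delta\, d(h_j,p)^2\ge2|\nabla h_j|^2$ [Se, (6)] against cutoff functions bounds the energies locally. Interior regularity [KS, Theorem 2.4.6] then makes the $h_j$ locally uniformly Lipschitz, and Arzelà–Ascoli gives a locally Lipschitz subsequential limit $h$. On a smooth bounded domain, let $h'$ solve (H1) with boundary values $h$. The functions $d(h_j,h')^2$ are subharmonic [KS, §2.4] and tend uniformly to $0$ on the boundary. Hence $h=h'$ there.

## 3. A convex soft minimum

A minimum of convex functions is rarely convex. However, a minimum of squared distances to nearby points is uniformly close to a convex function.

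**Lemma 3.** *Let $\{p_i\}\subset Y$ be a nonempty set of at most $N$ points with diameter at most $E$, and let $c_i\in\mathbb R$. There is a locally Lipschitz convex function $\Phi:Y\to\mathbb R$ such that, for all $y\in Y$,*
$$\min_i\bigl(d(y,p_i)^2+c_i\bigr)-E^2\log N\ \le\ \Phi(y)\ \le\ \min_i\bigl(d(y,p_i)^2+c_i\bigr).$$

*Proof.* Put
$$v_i=\frac{d(\cdot,p_i)^2+c_i}{E^2},\qquad Z=\sum_i e^{-v_i},\qquad \Phi=-E^2\log Z.$$
The function $\Phi$ is locally Lipschitz. The two bounds hold because $\max_i e^{-v_i}\le Z\le N\max_i e^{-v_i}$.

Let $m$ be the midpoint of two points $y,y'$, and let $t=d(y,y')/E$. Write $v_i(y)=\alpha_i+\beta_i$ and $v_i(y')=\alpha_i-\beta_i$. Inequalities (2) and (3) give, respectively,
$$\alpha_i\ge v_i(m)+t^2/4,\qquad |\beta_i-\beta_j|\le t.$$
Symmetrizing in $i,j$ and using $\cosh t\le e^{t^2/2}$, we obtain
$$Z(y)Z(y')=\sum_{i,j}e^{-\alpha_i-\alpha_j}\cosh(\beta_i-\beta_j)\ \le\ e^{-t^2/2}\cosh(t)\,Z(m)^2\ \le\ Z(m)^2.$$
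So $\Phi$ is midpoint convex. Being continuous, it is convex. ∎

In Euclidean space, this convexity is the familiar fact that the convolution of a compactly supported measure with a sufficiently wide Gaussian is log-concave; see for example [BGMZ].

## 4. The distance estimate

**Proposition 4.** *Let $f$ be as in Theorem 2, and let $\Omega\subset X$ be open. Let $h:X\to Y$ be continuous, harmonic in $\Omega$, and satisfy $d(h,f)\le2L$ outside $\Omega$. If $D=\sup_X d(h,f)$ is finite, then $D\le R$.*

*Proof.* Put $M=D+2L$. We may assume $M>3E$, and we will show that $M\le E^2\log N$.

Choose $x$ with $d(h(x),f(x))\ge D-\frac12$. Set
$$q=h(x),\qquad u=d(q,f(\cdot)),\qquad B=B(x,\rho).$$
Let $\{p_i\}$ be a $2L$-net of $f(B)$ with at most $N$ points. Apply Lemma 3 with $c_i=M^2-2M\,d(q,p_i)$, and put $\phi=\Phi/(2M)$.

Since $d(q,p_i)^2+c_i=(d(q,p_i)-M)^2\ge0$, the lower bound in the lemma gives
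$$\phi(q)\ \ge\ -\frac{E^2\log N}{2M}.\tag{4}$$
For $z\in B$, choose $p_i$ within $2L$ of $f(z)$. The upper bound in the lemma gives
$$\phi(h(z))\le \frac{d(h(z),p_i)^2}{2M}+\frac M2-d(q,p_i).$$
By the triangle inequality,
$$u(z)+\phi(h(z))\ \le\ \frac{\bigl(d(h(z),f(z))+2L\bigr)^2}{2M}+\frac M2+2L\ \le\ M+2L.\tag{5}$$

Define a continuous function on $B$ by
$$s=\max\{\phi\circ h,\ c\},\qquad\text{where } c=M+2L-\sup_B u.$$
By (5) and the choice of $c$, we have $u+s\le M+2L$ on $B$.

*The function $s$ is subharmonic on all of $B$.* On $B\cap\Omega$ this follows from (H2). Now let $z\in B\setminus\Omega$, so that $d(h(z),f(z))\le2L$. Since $E\ge3L$ and $M>3E$, we have $8L^2/M<E/3<M/2-E$. The first inequality in (5) therefore gives
$$\phi(h(z))\ <\ M+2L-E-u(z)\ \le\ c,$$
where the last step uses that $u$ oscillates by at most $E$ on $B$. So $s$ is constant near $z$. Subharmonicity is a local property, and the claim follows.

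Finally, apply (S$_r$) $k$ times in succession, with $y=q$ and this function $s$, starting at $x$. All the closed balls involved lie in $\overline B(x,kr)\subset B$. We reach a point $z\in B$ with $u(z)+s(z)\ge u(x)+s(x)+k$. Using $s(x)\ge\phi(q)$ and (4),
$$D+4L\ =\ M+2L\ \ge\ u(x)+s(x)+k\ \ge\ D-\frac12-\frac{E^2\log N}{2M}+4L+1.$$
Hence $M\le E^2\log N$. ∎

## 5. Proof of Theorem 2

Iterating (S$_r$) with $s=0$ shows that $f$ is unbounded, so $X$ is noncompact.

For boundary values, we need a locally Lipschitz map $g$ with $d(g,f)\le2L$. No control of its Lipschitz constant is required. Let $x_1,x_2,\dots$ be a maximal $\frac12$-separated subset of $X$. Choose Lipschitz functions $\chi_j:X\to[0,1]$ equal to $1$ on $B(x_j,\frac12)$ and to $0$ outside $B(x_j,1)$. Let $g_0$ be a constant map, and let $g_j(x)$ be the point at fraction $\chi_j(x)$ of the geodesic from $g_{j-1}(x)$ to $f(x_j)$.

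Each $g_j$ is bounded and, by convexity of the metric, Lipschitz. On each compact set the sequence stabilizes, so it has a locally Lipschitz limit $g$. For a given $x$, some step has $\chi_j(x)=1$ and places $g_j(x)$ in the convex ball $\overline B(f(x),2L)$. All later steps keep it there. Thus $d(g,f)\le2L$.

Exhaust $X$ by arbitrary smooth bounded domains $\Omega_j$. By (H1), there is a continuous map $h_j:X\to Y$ that is harmonic in $\Omega_j$ and equals $g$ outside $\Omega_j$. Since $\overline\Omega_j$ is compact, $\sup_X d(h_j,f)$ is finite. Proposition 4 gives $d(h_j,f)\le R$ for every $j$. By (H3), a subsequence converges to a harmonic map $h:X\to Y$ with $d(h,f)\le R$. ∎

This completes the proof of Theorem 1.

## Appendix. The other formulations of stability

Nothing above depends on this appendix. It shows that the two other formulations of stability in [RS] also imply (S$_{r'}$) at a controlled scale $r'$, so the theorem holds for them too. In both cases $f$ is $L$-coarse Lipschitz. Either hypothesis forces $f$ to be unbounded, so $X$ is noncompact.

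### A. The heat kernel formulation

The introduction of [RS] assumes $\operatorname{Ric}\ge-K$ and asks for $t>0$ such that $P_tu\ge u+1$ for every function $u=d(y,f(\cdot))$, where $P_t=e^{t\Delta}$. A reduction to stability at some scale is sketched in [RS, §3]. Here is a direct proof of (S$_{r'}$).

Let $\psi_x=\sqrt{1+d(x,\cdot)^2}$ and $a=n+\sqrt{(n-1)K}$. Laplacian comparison gives $\Delta\psi_x\le a$ weakly. By minimality of the heat semigroup, $P_\tau\psi_x\le\psi_x+a\tau$, and by stochastic completeness $P_\tau1=1$ (see [G]). Hence
$$|P_\tau u(x)-u(x)|\le L\bigl(P_\tau\psi_x(x)+1\bigr)\le L(2+a\tau).$$
The continuous function $U=\frac1t\int_0^tP_\tau u\,d\tau$ therefore satisfies
$$|U-u|\le C:=L(2+at),\qquad \Delta U=\frac{P_tu-u}{t}\ge\frac1t\quad\text{weakly}.$$

Put $r'=1+at(2C+1)$. If $s$ is subharmonic near $\overline B(x,r')$, then so is $U+s-\psi_x/(at)$. The maximum principle gives a point $z$ with $d(x,z)=r'$ and
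$$(U+s)(z)-(U+s)(x)\ \ge\ \frac{r'-1}{at}\ =\ 2C+1.$$
Since $|U-u|\le C$, this proves (S$_{r'}$).

### B. Globally defined test functions

The interior estimate in [RS, §4] applies the measures in (1) to locally defined subharmonic functions, as we do. The definition in [RS, §3], read literally, requires the second inequality in (1) only for subharmonic functions defined on all of $X$. We show that this weaker hypothesis implies (S$_{r'}$) with
$$r'=r\bigl(4+L(3r+1)\bigr).$$
Fix $x$. It suffices to show that any $s$ subharmonic near $\overline B(x,r')$ agrees on $\overline B(x,r)$ with a subharmonic function on $X$.

Choose a compact smooth domain $A$ with $\overline B(x,r)\subset A\subset B(x,2r)$. Let $\Sigma$ be the sphere of radius $r'$ about $x$. Starting from any $z_0\in\Sigma$, the first inequality in (1) yields points $z_j$ with $d(z_j,z_{j+1})\le r$ and $d(f(x),f(z_j))\ge j$. Then
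$$d(x,z_j)\ \ge\ \max\{j/L-1,\ r'-jr\}\ \ge\ 3r.$$
The broken geodesic through these points avoids $A$ and goes to infinity. So $\Sigma$ lies in the union of the finitely many unbounded components of $X\setminus A$.

Each such component $W$ carries a positive harmonic function vanishing continuously on $\partial W$, by the following classical construction. Fix $\xi\in W$ and a smooth exhaustion $\Omega_j$ of $X$ with $A\cup\{\xi\}\subset\Omega_1$. Let $w_j$ be harmonic on $W\cap\Omega_j$, zero on $\partial W$, and constant on $W\cap\partial\Omega_j$, normalized by $w_j(\xi)=1$. By the local Harnack inequality, a subsequence converges locally uniformly on $W$ to a positive harmonic function. By the maximum principle, the limit is at most a constant multiple of $w_1$ on $W\cap\Omega_1$, so it vanishes continuously on $\partial W$.

Extend these functions by zero and add them. The sum $w$ is subharmonic on $X$, zero on $A$ and positive on $\Sigma$. Choose $b>\max_{\overline B(x,r')}|s|$, and then $\lambda>0$ with $\lambda w>2b$ on $\Sigma$. The function equal to $\max\{s,\lambda w-b\}$ on $B(x,r')$ and to $\lambda w-b$ elsewhere is subharmonic on $X$, and it agrees with $s$ on $\overline B(x,r)$. ∎
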